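# Partitions into odd induced subgraphs: an exact solution to Scott's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scott's perfect forest theorem implies that every connected graph of even order $n$ can be partitioned into induced subgraphs with all degrees odd. In 2001 Scott showed that $O(n/\sqrt{\log\log n})$ parts suffice, and conjectured that the right order is $\sqrt n$. We prove this conjecture and determine the extremal function exactly for all large $n$: it is the integer nearest to $\sqrt{2n-2}$. We also solve the corresponding problem for arbitrary prescribed degree parities.

## 1. Introduction

Gallai proved that the vertex set of every graph can be split into two sets, each inducing a subgraph with all degrees even [8, Problem 5.17]. Scott [10] proved that a graph can be partitioned into induced subgraphs with all degrees *odd* if and only if each of its components has even order. He showed that the parts can even be taken to be trees. This is the perfect forest theorem, studied further by Gutin and Yeo [7].

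Let $\chi_{\rm odd}(G)$ be the least number of odd induced subgraphs that partition $V(G)$. Let $p(n)$ be its maximum over all $n$-vertex graphs whose components have even order. Scott [10] obtained the bounds
$$(1+o(1))\sqrt{2n}\le p(n)=O\big(n/\sqrt{\log\log n}\big).$$
The lower bound comes from a complete graph with every edge subdivided once, since a vertex of degree two forces its neighbours into different parts. Scott conjectured that this example is essentially extremal, and in particular that $p(n)=O(\sqrt n)$. He also raised the question for bipartite graphs. See [2, Conjecture 3] and the discussion there.

To my knowledge, Scott's general upper bound has not been improved. For restricted classes, Belmonte and Sau [3] proved $\chi_{\rm odd}\le \mathrm{tw}+1$, where $\mathrm{tw}$ is the treewidth. Belmonte, Harutyunyan, Köhler and Melissinos [2] proved $\chi_{\rm odd}\le 2\Delta-1$, and verified the conjecture for graphs of girth at least seven.

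Ferber and Krivelevich [5] proved that every graph without isolated vertices has an odd induced subgraph of linear order, and Zeng [11] obtained the constant $1/5$. These results do not directly give partitions, because deleting such a subgraph can leave components of odd order.

**Theorem 1.** For every sufficiently large even $n$,
$$p(n)=\max\Big\{q:\binom q2+2\le n\Big\}=\Big\lfloor\sqrt{2n-2}+\tfrac12\Big\rfloor ,$$
and the maximum is attained by a connected bipartite graph. Consequently $p(n)=\sqrt{2n}+O(1)$ for all even $n$.

We work with prescribed parities, as in [7]. A *labelled graph* is a pair $(G,f)$ with $f:V(G)\to\mathbb F_2$. Write $f(A)=\sum_{v\in A}f(v)$. The pair is *feasible* if $f(A)=0$ for every component $A$.

A set $S$ is *good* (or *$f$-good*) if $\deg_{G[S]}(v)\equiv f(v)\pmod 2$ for all $v\in S$. Every good set has $f(S)=0$. A colouring is good if all its classes are good, and $\chi(G,f)$ is the least number of colours in a good colouring. Thus $\chi(G,1)=\chi_{\rm odd}(G)$.

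Let $p^*(n)$ be the maximum of $\chi(G,f)$ over feasible pairs with at most $n$ vertices, and put
$$t(n)=\min\Big\{q\ge 0:\binom{q+1}2\ge n\Big\}=\Big\lfloor\sqrt{2n}+\tfrac12\Big\rfloor .$$
Theorem 1 says that $p(n)=t(n-1)$.

**Theorem 2.** For every sufficiently large $n$, $p^*(n)=t(n)$.

The main step is a structure theorem, Proposition 11. After reductions along small cuts, either we can delete a good set of at least $\sqrt{2n}$ vertices and keep the graph connected, or the graph closely resembles a subdivided clique. In the second case we colour it directly. The only external result used is Gallai's theorem. We make no attempt to optimise the threshold on $n$.

## 2. Preliminaries

Graphs are finite and simple. A vertex set is *connected* if it is nonempty and induces a connected graph. We identify components with their vertex sets. We write $N(A)$ for the set of vertices outside $A$ with a neighbour in $A$. The set $A$ is *dominating* if $A\cup N(A)$ contains every vertex. A vertex cover of a connected graph with at least two vertices is dominating. All constants implicit in $O(\cdot)$ are absolute.

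**Fact 3.** Let $H$ be a connected graph.

(a) A dominating set inducing $k$ components can be made connected by adding at most $2k$ vertices. Every superset of a connected dominating set is connected.

(b) If $A$ is a component of $H-c$ and $c'\in A$ is a cut vertex of $H$, then some component of $H-c'$ is a proper subset of $A$.

For (a), the two closest components of a dominating set are at distance at most three. For (b), note that $H-A$ is connected.

**Lemma 4** (perfect forests [10, 7]). A feasible labelled graph can be partitioned into good sets that induce trees.

*Proof.* Pair the vertices of label 1 within each component, and take the symmetric difference of paths joining the pairs. This gives a spanning subgraph whose degree parities are given by $f$. Choose such a subgraph with the fewest edges. It is a forest, since a cycle could be deleted. Its trees are induced, since a chord could replace the tree path between its ends. ∎

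Linear bounds of the following kind appear in [1, 6]. We include a short proof, which combines Scott's private-neighbour argument [9] with Zeng's use of Gallai's theorem [11].

**Lemma 5.** Every labelled graph $(H,f)$ with $m$ vertices and no isolated vertices has a good set of size at least $m/10$.

*Proof.* If at least $m/5$ vertices have label 0, apply Gallai's theorem to them.

Otherwise, properly 2-colour a spanning forest without isolated vertices. One side contains a set $W$ of at least $2m/5$ vertices of label 1. Let $A$ be a minimal subset of the other side with $W\subseteq N(A)$. Each $a\in A$ has a neighbour $\pi(a)\in W$ with no other neighbour in $A$.

Choose $X\subseteq A$ uniformly at random. Let $Y$ consist of the vertices of $W\setminus\pi(A)$ with an odd number of neighbours in $X$. The expectation of $|X|+|Y|$ is $|W|/2$, so fix a choice with $|X|+|Y|\ge m/5$. For each $x\in X$, add $\pi(x)$ to $Y$ if this is needed to make $|N(x)\cap Y|\equiv f(x)$. Now every $v\in X\cup Y$ has $f(v)$ neighbours, modulo 2, across the partition $(X,Y)$.

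Let $\rho:X\cup Y\to\mathbb F_2$ be a Gallai partition of $H[X\cup Y]$, and let $\sigma$ be the indicator of $X$. Under the colouring $\rho+\sigma$, the number of neighbours of $v$ with the same colour as $v$ is congruent to
$$\sum_{u}\big(1+\rho(u)+\rho(v)\big)+\sum_{u}\big(\sigma(u)+\sigma(v)\big)=0+f(v),$$
where $u$ runs over the neighbours of $v$ in $X\cup Y$. So both classes are good, and we take the larger. ∎

## 3. Connectivity lemmas

A set $R\subseteq V(G)$ *anchors* $G$ if every connected set $A\subseteq V(G)\setminus R$ satisfies $|N(A)|\ge2$, and satisfies $|N(A)|\ge3$ when $|A|\ge2$. An anchor is nonempty, and its supersets are anchors. The definition also gives:

$$\text{if $R$ anchors $G$ and $X\cap R=\emptyset$, then $R\cup N(X)$ anchors $G-X$.}\tag{1}$$

**Lemma 6.** Let $H$ be connected, and let $P\subseteq V(H)$ induce at most $k$ components. Let $C$ be the set of cut vertices of $H$ outside $P$, and suppose that $P\cup C$ anchors $H$. Then all but at most $k$ vertices of $C$ can be partitioned into at most $2k$ chains.

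Here a *chain* is a sequence $c_1,\dots,c_m$ for which there are sets $M_1,\dots,M_{m-1}\subseteq V(H)\setminus(P\cup C)$ such that:

- every vertex of $M_i$ has neighbourhood $\{c_i,c_{i+1}\}$;
- if $M_i=\emptyset$, then $c_ic_{i+1}$ is an edge;
- $N(c_i)\subseteq M_{i-1}\cup M_i\cup\{c_{i-1},c_{i+1}\}$ for $1<i<m$.

*Proof.* For every vertex $c$, each component of $H-c$ meets $P$. Otherwise choose $c$ and a component $A$ missing $P$ with $|A|$ minimum. By Fact 3(b), $A$ also misses $C$. Since $|N(A)|\le1$, this contradicts anchoring.

Contract each component of $H[P]$ to a *terminal*, obtaining $H^*$. Let $T$ be a minimal tree in $H^*$ containing all terminals. Every vertex of $C$ separates two terminals, so it lies on $T$. All leaves of $T$ are terminals, so $T$ has at most $k$ vertices of degree at least three. Deleting these vertices and the terminals from $T$ leaves at most $2k$ paths.

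List the vertices of $C$ on one such path as $c_1,\dots,c_m$, from left to right. Since $T-c_i$ has two components, $H^*-c_i$ has exactly two components, a left one and a right one. Let $M_i$ consist of the vertices to the right of $c_i$ and to the left of $c_{i+1}$.

The set $M_i$ meets $T$ only strictly between $c_i$ and $c_{i+1}$. Hence it contains no terminal and no vertex of $C$. Also $N(M_i)\subseteq\{c_i,c_{i+1}\}$. By anchoring, each component of $M_i$ is a single vertex adjacent to both $c_i$ and $c_{i+1}$. If $M_i$ is empty, then $c_ic_{i+1}\in E(T)$. Finally, for $i<m$, a neighbour of $c_i$ on its right is either $c_{i+1}$ or a member of $M_i$. The symmetric statement holds on the left. ∎

For four consecutive vertices $c_i,\dots,c_{i+3}$ of a chain, put
$$I_i=\{c_{i+1},c_{i+2}\}\cup M_i\cup M_{i+1}\cup M_{i+2}.\tag{2}$$
This set is connected, misses $P$, and has $N_H(I_i)=\{c_i,c_{i+3}\}$.

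**Corollary 7.** If $R$ anchors a connected graph $H$, then at most $8|R|$ vertices belong to $R$ or are cut vertices of $H$.

*Proof.* Apply Lemma 6 with $P=R$ and $k=|R|$. By (2), every chain has at most three vertices. So $|C|\le7k$. ∎

Given a connected graph $G$ with an anchor $R$, call $U\subseteq V(G)\setminus R$ *safe* if $V(G)\setminus U$ is connected and dominating. Subsets of safe sets are safe.

**Lemma 8.** Let $R$ anchor a connected graph $G$, and let $G[R]$ have at most $k$ components. Suppose that every safe set inducing no isolated vertices has size at most $k$. Then there is a set $Q$ of $O(k)$ vertices such that $R\cup Q$ is a connected vertex cover of $G$.

*Proof.* Let $U$ be maximal among the safe sets inducing no isolated vertices; it may be empty. Put $H=G-U$. Form $P$ by adding to $R$ one neighbour in $H$ of each vertex of $U$. Then $H[P]$ has at most $2k$ components. Let $C$ be the set of cut vertices of $H$ outside $P$.

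Any vertex of $N(U)\setminus(P\cup C)$ could be added to $U$. Hence $N(U)\subseteq P\cup C$, and by (1), $P\cup C$ anchors $H$.

*Claim 1: $P\cup C$ dominates $H$.*

Suppose that $a\in V(H)\setminus(P\cup C)$ has no neighbour in $P\cup C$. Then $H-a$ is connected and $\deg_H(a)\ge2$. If some neighbour $b$ of $a$ were not a cut vertex of $H-a$, then $U\cup\{a,b\}$ would be safe, contrary to maximality. So every neighbour of $a$ is a cut vertex of $H-a$.

Choose a neighbour $b$ of $a$ and a component $A$ of $H-a-b$ with $|A|$ minimum. Since $b\notin P\cup C$, the graph $H-b$ is connected. So $A$ contains a neighbour of $a$. Now Fact 3(b), applied in $H-a$, contradicts the choice of $A$.

*Claim 2: $|C|=O(k)$.*

Apply Lemma 6 with $2k$ in place of $k$. Cut the chains into disjoint runs of eight consecutive vertices, leaving at most seven vertices per chain. If there are $j$ runs, then $|C|\le 8j+30k$. We may assume $j\ge1$.

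For a run $c_1,\dots,c_8$, call the sets $I_1$ and $I_5$ from (2) its *wings*. Each wing has a neighbour in $U$, because $R$ anchors $G$. If $M_4=\emptyset$, define the *middle* of the run to be $\{c_4,c_5\}$. Otherwise define it to be $\{c_4\}\cup M_4$, and add $c_5$ to the second wing. In both cases the wings are connected, and the middle is a connected set of at least two vertices. Every vertex of the middle has a neighbour in a wing, and all neighbours of the middle lie in the wings or in $U$.

Let $W$ be the union of the middles. It is disjoint from all wings, so $V(G)\setminus W$ is dominating. Every component of $G-W$ contains a neighbour of $W$, and therefore contains a vertex of $U$. So there are at most $k$ such components. By Fact 3(a), removing at most $2k$ vertices from $W$ makes it safe. At least $j-2k$ middles remain intact, and their union is a safe set inducing no isolated vertices. Hence $2(j-2k)\le k$, which proves the claim.

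The set $U\cup P\cup C$ dominates $G$ and consists of $R$ and $O(k)$ further vertices. Make it connected by adding $O(k)$ vertices. Its complement is then safe, and so induces at most $k$ non-isolated vertices. Adding these too gives the required cover. ∎

The next lemma provides a sparse subgraph that preserves anchoring. The counting is the sampling argument that Bodwin and Patel [4] used for fault-tolerant spanners.

**Lemma 9.** Let $R$ anchor a connected graph $G$, and let $D\supseteq R$ be a vertex cover. There is a subgraph $G_0$ containing $D$, with $O(|D|)$ vertices and edges, in which all vertices outside $D$ have degree at least two, and which has the following property.

If $G_0\subseteq G'\subseteq G$ and all vertices of $G'$ outside $D$ have degree at least two in $G'$, then $G'$ is connected and is anchored by $R$.

*Proof.* Start with the edgeless graph $G_0$ on $D$. Consider paths of $G$ of length at most two with both ends in $D$. Add such a path whenever its ends are separated in the current graph $G_0-Z$, for some set $Z$ of at most two vertices disjoint from the path. Record one such $Z$ for each added path, and continue as long as possible.

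To count the paths, keep each vertex of $G$ independently with probability $1/2$. Call an added path *lucky* if all its vertices are kept and no vertex of its set $Z$ is kept. This has probability at least $1/32$. In the kept part of the growing graph, the number of components meeting $D$ never increases, and each lucky path decreases it. Thus at most $|D|$ paths are lucky. Taking expectations shows that at most $32|D|$ paths were added.

Every path between vertices of $D$ splits into short paths of the above kind. Hence, for $|Z|\le2$, two vertices of $D$ that are connected in $G-Z$ are also connected in $G_0-Z$. Taking $Z=\emptyset$ shows that $G'$ is connected.

Let $A$ be connected in $G'$ and disjoint from $R$, and suppose that $Z=N_{G'}(A)$ has size at most two. If $A$ misses $D$, then it is a single vertex and $|Z|=2$. Otherwise take $a\in A\cap D$. It has no path to $R$ in $G_0-Z$, and hence none in $G-Z$. Since $R$ anchors $G$, it follows that $A=\{a\}$ and $|Z|=2$. ∎

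## 4. Reductions

From now on $n$ is sufficiently large and $s=\sqrt{2n}$. Non-integer arguments of $p^*$ and $t$ are rounded down. A feasible labelled graph $(G,f)$ of order $n$ is *irreducible* if it satisfies the following conditions.

- **(I1)** $G$ is 2-connected. Deleting any two vertices leaves either a connected graph, or exactly two components of which one is a single vertex.
- **(I2)** Every vertex of label 0 has degree greater than $s-2$.
- **(I3)** Every good set $S$ for which $G-S$ is connected has $|S|<s$.

Reductions along small cuts, similar to those below, are used in [2, 7].

**Lemma 10.** If a feasible labelled graph $(G,f)$ of order $n$ is not irreducible, then
$$\chi(G,f)\le q:=\max\{p^*(n-1),\ p^*(n/2)+2,\ p^*(n-s)+1,\ \lfloor s\rfloor-1\}.$$

*Proof.* If $G$ is disconnected, colour its components separately. If it has a cut vertex $u$, write it as the union of two smaller connected graphs meeting only in $u$. Label $u$ in each so as to make both feasible; the two labels sum to $f(u)$. Colour both graphs, permuting colours so that they agree at $u$. We may therefore assume that $G$ is 2-connected.

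If $v$ violates (I2), colour $G-v$ and give $v$ a colour absent from its neighbourhood. If $S$ violates (I3), colour the feasible graph $G-S$ and use one more colour on $S$.

So assume that (I2) holds and that deleting $u,v$ violates (I1). Every component of $G-\{u,v\}$ is adjacent to both $u$ and $v$.

Suppose that two of these components are single vertices $w,w'$. Both have label 1. Delete $w'$, change the label of $u$, and colour the resulting graph. The vertex $w$ forces $u$ and $v$ to have different colours. Give $w'$ the colour of $u$.

Otherwise two components have at least two vertices each. Let $A$ be the smaller, so $2\le|A|\le n/2-1$. If $f(A)=0$, colour $G-A$, and then colour $G[A]$ avoiding the colours of $u$ and $v$.

If $f(A)=1$, replace $A$ by a single vertex $w$ of label 1 adjacent to $u$ and $v$, and colour this smaller graph. Exactly one of $u,v$, say $u$, has the colour of $w$. Now colour $G[A\cup\{u\}]$, with label 1 at $u$, so that $u$ keeps its colour and the colour of $v$ is not used. Together these give a good colouring of $G$ with at most $q$ colours. ∎

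## 5. The structure of irreducible graphs

Let $(G,f)$ be irreducible. A *link* is a vertex of degree two, and its neighbours are its *ends*. Two vertices *conflict* if they are the ends of a link. By (I2), links have label 1. By (I1), distinct links have distinct pairs of ends, and deleting two non-conflicting vertices leaves $G$ connected.

**Proposition 11.** There is a set $B$ of $s+O(1)$ pairwise conflicting vertices such that $G-B$ has only $O(1)$ non-isolated vertices.

*Proof.* We repeatedly use the following consequence of (I3).

> **(★)** Let $X,Y$ be disjoint sets with $G-(X\cup Y)$ connected. Suppose that each vertex of $X$ has a neighbour outside $X$, and that $Y$ is an independent set of vertices of label 1, each with exactly one neighbour in $X$. Then $|Y|<s$.

To see this, start with $X\cup Y$ and discard the vertices of $X$ with no neighbour in $Y$. Then, for each remaining $x\in X$ whose degree has the wrong parity, discard one of its neighbours in $Y$. The result is a good set of size at least $|Y|$. Each discarded vertex has a neighbour outside $X\cup Y$, so the complement is connected and (I3) applies.

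### Step 1. A vertex cover of size $O(s)$

Fix any set $R$ of four vertices. By (I1), it anchors $G$. By Lemma 5 and (I3), a safe set inducing no isolated vertices has size less than $10s$. Lemma 8 therefore gives a connected vertex cover $D\supseteq R$ of size $O(s)$.

The vertices of label 0 outside $D$ form a good set with connected complement. So there are fewer than $s$ of them, and we add them to $D$.

For $v\in D$, extend $D\setminus\{v\}$ to a connected dominating set of $G-v$ of size $O(s)$. By (★) with $X=\{v\}$, fewer than $s$ neighbours of $v$ lie outside this set. Thus $G$ has maximum degree $O(s)$. It has $O(s^2)$ edges, since $D$ is a cover. Hence only $O(s)$ vertices have degree greater than $s/32$, and we add these to $D$ as well.

Take $G_0$ from Lemma 9 and put $L=V(G)\setminus V(G_0)$. Then $L$ is independent and $|L|=s^2/2-O(s)$. Every vertex of $L$ has label 1, has degree at most $s/32$, and has all its neighbours in $D$.

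### Step 2. An almost complete set of conflicts

We use a weighted version of the greedy proof of Turán's theorem.

For $v\in V(G_0)$, let $d(v)$ be its number of neighbours in $L$. Let $\ell(v)$ be the number of these that are links, and put $h(v)=d(v)-\ell(v)$. Also put
$$c(v)=8\deg_{G_0}(v)+1,\qquad o_X(v)=\sum_{x\in X}|N(x)\cap N(v)\cap L|.$$
Note that $\sum_v c(v)=O(s)$.

Call $X\subseteq V(G_0)\setminus R$ *admissible* if it is independent in $G_0$, the graph $G_0-X$ is connected, and no $y\in L$ has $N(y)\subseteq X$. An admissible set $X$ *blocks* a vertex $v\in V(G_0)$ if one of the following holds:

1. $v\in X\cup R\cup N_{G_0}(X)$;
2. $v$ is a cut vertex of $G_0-X$;
3. $N(y)\subseteq X\cup\{v\}$ for some $y\in L$.

Adding an unblocked vertex preserves admissibility. A blocked vertex stays blocked as $X$ grows, since a cut vertex remains one unless it or one of its neighbours is deleted.

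Let $X=\{x_1,\dots,x_m\}$ be admissible, and write $o_i=o_{\{x_1,\dots,x_{i-1}\}}(x_i)$. We claim that
$$\sum_i\big(d(x_i)-2o_i\big)<s,\tag{3}$$
$$X\text{ blocks at most }32+\sum_i\big(\ell(x_i)+o_i+c(x_i)\big)\text{ vertices}.\tag{4}$$

A vertex of $L$ with $r$ neighbours in $X$ contributes $r-2\binom r2$ to the sum in (3). This is 1 if $r=1$, and at most 0 otherwise. So (3) follows from (★), with $Y$ the set of vertices of $L$ having exactly one neighbour in $X$.

For (4), statement (1) and Corollary 7 show that at most $32+\sum_i c(x_i)$ vertices satisfy condition 1 or 2. Each $y\in L$ accounts for at most one vertex in condition 3. Such a $y$ is either a link adjacent to $X$, or has at least two neighbours in $X$. There are at most $\sum_i\ell(x_i)$ of the first kind and at most $\sum_i o_i$ of the second. This proves (4).

Give each unblocked vertex the weight
$$w_X(v)=d(v)-8o_X(v)-8c(v),$$
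and let $\Psi(X)$ be the total weight of the unblocked vertices. Starting from $X=\emptyset$, repeatedly add an unblocked vertex of maximum weight, as long as there is one of positive weight. At the end $\Psi(X)\le0$.

Let $\sigma$ be the number of vertices of $L$ that are not links. Initially at most 32 vertices are blocked, each of degree $O(s)$. Therefore
$$\Psi(\emptyset)\ge 2|L|+\sigma-O(s)=s^2+\sigma-O(s).$$
In particular, the process makes at least one step. Let it choose $x_1,\dots,x_m$, with weights $w_1\ge\dots\ge w_m>0$ at the times they are chosen. Put
$$\ell=\sum_i\ell(x_i),\quad h=\sum_i h(x_i),\quad \eta=\sum_i\big(o_i+c(x_i)\big),\quad \delta=s-w_1 .$$
By (3), $\ell+h<s+2\eta$. Since $w_1\le\sum_i w_i=\ell+h-8\eta$, we obtain
$$0\le 6\eta<\delta<s,\qquad \ell+h+\eta<s+\delta/2 .\tag{5}$$

The potential $\Psi$ can decrease in two ways. First, a vertex may become blocked, which costs at most $w_1$. Second, the vertices that remain unblocked when $x_i$ is added may lose weight. They share no link of $L$ with $x_i$, so they lose at most $8h(x_i)\cdot s/32$ in total. Using (4), we conclude that
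$$s^2+\sigma-O(s)\le w_1(\ell+\eta)+hs/4 .\tag{6}$$

If $w_1\le s/2$, then by (5) the right side of (6) is at most $3s^2/4$, which is impossible. Hence $w_1>s/2$, and the right side is at most
$$w_1(\ell+h+\eta)-\frac{hs}4\le(s-\delta)\Big(s+\frac\delta2\Big)-\frac{hs}4\le s^2-\frac{\delta s}2-\frac{hs}4 .$$
It follows that $\sigma=O(s)$ and that $\delta$, $h$ and $\eta$ are all $O(1)$.

Put $x=x_1$. Let $Y_x$ be the set of links in $L$ adjacent to $x$, and let $A$ be the set of their other ends. We have shown that
$$\deg_{G_0}(x)=O(1),\qquad h(x)=O(1),\qquad s-O(1)\le |A|=|Y_x|<s.$$

The set $\{x\}$ blocks all of $A$ and, by (4), only $O(1)$ other vertices. If it does not block $v$, then (3) applied to $\{x,v\}$ gives $d(v)<s-d(x)+2h(x)=O(1)$. Thus $\sum_{v\in V(G_0)\setminus A}d(v)=O(s)$. Since also $\sigma=O(s)$, there are $s^2/2-O(s)$ links in $L$ with both ends in $A$. So all but $O(s)$ pairs of vertices of $A$ are joined by a link in $L$.

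### Step 3. A vertex cover of size $s+O(1)$

Let $G_1=G-x-Y_x$. It is connected, since $\{x\}$ is admissible.

Obtain $G'$ from $G-Y_x$ by deleting the edges at $x$ that are not in $G_0$. A vertex of $L\setminus Y_x$ adjacent to $x$ has degree at least three in $G$, so $G'$ satisfies the hypothesis of Lemma 9. Thus $R$ anchors $G'$. By (1), $R\cup N_{G_0}(x)$ anchors $G'-x=G_1$. Hence so does
$$R_1=R\cup N_{G_0}(x)\cup A\cup\{\text{links in $L$ with both ends in $A$}\}.$$

All but $O(1)$ vertices of $A$ are joined by these links to more than half of $A$. All such vertices lie in one component of $G_1[R_1]$. So $G_1[R_1]$ has $O(1)$ components.

Let $U$ be safe in $G_1$ with respect to $R_1$, and suppose that it induces no isolated vertices. By Lemma 5, there is a set $S_0\subseteq U$ of size at least $|U|/10$ that is good for the labelling $f+\mathbf 1_{N(x)}$. There are no edges between $S_0$ and $Y_x$, because $A\subseteq R_1$.

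Therefore $S_0\cup\{x\}\cup Y_x$ is $f$-good, after discarding one vertex of $Y_x$ if this is needed to correct the parity at $x$. Its complement is connected, since $G_1-S_0$ is connected and contains $A$. By (I3), $|U|<10(s-|Y_x|)=O(1)$.

Lemma 8 now gives a set $Q$ of size $O(1)$ such that $R_1\cup Q$ is a vertex cover of $G_1$. Consequently
$$D^*=A\cup\{x\}\cup R\cup N_{G_0}(x)\cup Q$$
is a vertex cover of $G$. It has $s+O(1)$ vertices, and all but $O(s)$ of its pairs conflict.

### Step 4. The set $B$

Let $B$ consist of the vertices of $D^*$ that conflict with at least $3s/4$ vertices of $D^*$. Then $|D^*\setminus B|=O(1)$. Let $\Lambda$ be the set of all links with both ends in $B$, and put
$$J=D^*\setminus(B\cup\Lambda),\qquad I=V(G)\setminus(B\cup J).$$
Thus $|B|=s+O(1)$, $|J|=O(1)$, and $I$ is an independent set containing $\Lambda$.

Let $X\subseteq B\cup J$ consist of one vertex or of two non-conflicting vertices. Then $G-X$ is connected. Its vertex cover $((B\cup J)\setminus X)\cup(\Lambda\setminus N(X))$ induces $O(1)$ components, because each vertex of $B\setminus X$ conflicts with more than half of $B\setminus X$. By Fact 3(a), there is a set $E_X$ of size $O(1)$ such that
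$$G-(X\cup Y)\text{ is connected for every }Y\subseteq (I\cap N(X))\setminus E_X.\tag{7}$$
Together with (★), this shows that
$$\text{at most $s+O(1)$ vertices of $I$ have label 1 and exactly one neighbour in $X$.}\tag{8}$$

We draw four conclusions.

*(a) Any two vertices of $B$ conflict.* Otherwise their links give at least $3s/2-O(1)$ vertices counted in (8).

*(b) Each $b\in B$ has $O(1)$ neighbours of label 1 in $I\setminus\Lambda$.* It already has $|B|-1$ neighbours in $\Lambda$, so this follows from (8) with $X=\{b\}$.

Now fix $j\in J$. Let $B_j$ be the set of vertices of $B$ that do not conflict with $j$. Since $j\notin B$, we have $|B_j|\ge s/5$.

*(c) The vertex $j$ has $O(1)$ neighbours of label 1 in $I$.* Take $b\in B_j$ and apply (8) to $\{b,j\}$. The $|B|-1$ links of $\Lambda$ at $b$ are counted there, and none is adjacent to $j$. So only $O(1)$ of the neighbours in question are non-adjacent to $b$. By (b), only $O(1)$ are adjacent to $b$.

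*(d) The vertex $j$ has $O(1)$ neighbours of label 0 in $I$.* Suppose it has $m$ such neighbours. By (I2), each is adjacent to all but $O(1)$ vertices of $B$. By averaging, some $b\in B_j$ is adjacent to at least $m/2$ of them. Put $X=\{b,j\}$. Let $Y_0$ consist of these common neighbours outside $E_X$, and let $Y_1$ consist of the links of $\Lambda$ at $b$ outside $E_X$.

If $Y_0$ is empty, then $m=O(1)$. Otherwise consider the graph induced by $X\cup Y_0\cup Y_1$. Vertices of $Y_0$ have degree two and vertices of $Y_1$ have degree one, as their labels require. Correct the parity at $j$, if necessary, by discarding a vertex of $Y_0$. Then correct the parity at $b$, if necessary, by discarding a vertex of $Y_1$. The resulting good set has size at least $s+m/2-O(1)$, and its complement is connected by (7). So (I3) gives $m=O(1)$.

Every edge of $G-B$ meets $J$. By (c) and (d), $G-B$ has $O(1)$ non-isolated vertices. ∎

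## 6. Colouring irreducible graphs

**Proposition 12.** If $(G,f)$ is irreducible of sufficiently large order $n$, then $\chi(G,f)\le t(n)$. If also $f\equiv1$, then $\chi(G,f)\le t(n-1)$.

*Proof.* Take $B$ from Proposition 11, put $q=|B|$, and let $W$ be the set of non-isolated vertices of $G-B$. Give each vertex of $B$ its own colour, and reserve one extra colour $*$. Call a vertex $v$ *satisfied* if its number of neighbours of the same colour is congruent to $f(v)$.

*Colouring $W$.* For each component $K$ of $G[W]$, choose a neighbour $b_K\in B$. Apply Lemma 4 to $G[K\cup\{b_K\}]$, with label $f(K)$ at $b_K$. Give the tree containing $b_K$ the colour of $b_K$. The other trees partition the uncoloured part $W'$ of $W$ into connected $f$-good sets.

Since $|W|=O(1)$ and $B$ is large, there are $|W|$ vertices of $B$, different from all the $b_K$, that have the same neighbourhood $N_0$ in $W$. Call them *helpers*, and put $f'=f+\mathbf 1_{N_0}$ on $W$.

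Partition $W'$ into parts of two kinds: connected $f$-good sets, and $f'$-good sets. Use as few parts of the first kind as possible. By Lemma 4, any connected set $Z$ with $f'(Z)=0$ can be partitioned into $f'$-good sets. Hence every part $Z$ of the first kind has $f'(Z)=1$. For the same reason no two such parts are adjacent, since their union would be connected and have $f'$-sum 0.

Give all parts of the first kind the colour $*$. Give each part of the second kind the colour of a different helper. All neighbours of $W$ lie in $B$, so every vertex of $W$ is now satisfied.

*Colouring the rest.* Each vertex outside $B\cup W$ has all its neighbours in $B$. If its label is 0, give it the colour $*$. If its label is 1, give it the colour of any one neighbour. Now all vertices outside $B$ are satisfied.

By the handshake lemma and feasibility, the number of unsatisfied vertices is even. Pair them up. For each pair, switch the link between them from the colour of one end to the colour of the other. This satisfies both ends, keeps the link satisfied, and affects no other vertex. Thus $\chi(G,f)\le q+1$.

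*Counting.* The set $B$ and its links account for $\binom{q+1}2$ vertices, so $t(n-1)\ge q$. There are three cases.

- If $n\ge\binom{q+1}2+2$, then $q+1\le t(n-1)$.
- If $n=\binom{q+1}2+1$, then $q+1=t(n)$ and $W=\emptyset$. When $f\equiv1$ the colour $*$ is unused, so $q$ colours suffice.
- If $n=\binom{q+1}2$, then $*$ is unused for every $f$.

Both assertions follow. ∎

## 7. Proof of Theorems 1 and 2

**Lower bounds.** Let $q\ge3$. Take $K_{q-1}$, subdivide every edge once, and add a vertex $a$ adjacent to the $q-1$ original vertices. This graph has $\binom q2+1$ vertices. Give the subdividing vertices label 1 and give $a$ label 0. Label the original vertices so that the graph is feasible.

In a good colouring the original vertices have distinct colours. The vertex $a$ cannot share a colour with any of them, since it would then have exactly one neighbour of its own colour. So $q$ colours are needed. Taking $q=t(n)$ gives $p^*(n)\ge t(n)$.

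For even $n$, take $q=t(n-1)$, so that $n\ge\binom q2+2$. Attach a leaf to $a$, and duplicate subdividing vertices until there are $n$ vertices. The resulting graph is connected and bipartite. With all labels equal to 1, the original vertices again have distinct colours, and the leaf must have the colour of $a$. So no original vertex can have that colour. Hence $p(n)\ge t(n-1)$.

**Upper bounds.** For large $n$ we have
$$t(n/2)+2\le t(n-1),\qquad t(n-s)+1\le t(n-1),\qquad s-1\le t(n-1).\tag{9}$$
The first inequality is clear. For the others, put $q=t(n-1)$ and $m=\binom{q+1}2+1$. Then $n\le m$ and $q<\sqrt{2m}\le q+1$, which gives the third. Since $z-\sqrt{2z}$ is increasing for $z\ge1$,
$$n-s\le m-\sqrt{2m}<\binom q2+1,$$
which gives the second.

To absorb the small cases of the induction, let
$$g(z)=\sqrt{2z}-\tfrac18\ln z+K,$$
where $K$ is a constant to be chosen. This function is increasing for $z\ge1$. For large $n$, independently of $K$,
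$$g(n/2)+2\le g(n),\qquad g(n-s)+1\le g(n).\tag{10}$$
The first inequality is again clear. The second follows from
$$\sqrt{2(n-s)}=\sqrt{(s-1)^2-1}\le s-1-\frac1{2s},\qquad \ln\frac n{n-s}=-\ln\Big(1-\frac2s\Big)\le\frac4s .$$

Choose $n_0$ so that Lemma 10, Proposition 12, (9) and (10) hold for all $n\ge n_0$, and put $K=n_0$. We claim that
$$p^*(n)\le\max\{t(n),g(n)\}\qquad\text{for all }n\ge1.$$
For $n\le n_0$, Lemma 4 gives $p^*(n)\le n\le g(n)$. For larger $n$ we use induction, which covers graphs with fewer than $n$ vertices. Irreducible graphs of order $n$ are covered by Proposition 12. For all other feasible graphs of order $n$, the induction hypothesis with (9) and (10) bounds each term in Lemma 10 by $\max\{t(n),g(n)\}$. This proves the claim.

Since $t(n)\ge\sqrt{2n}-\frac12$, we have $g(n)\le t(n)$ for all sufficiently large $n$. This proves Theorem 2.

Finally, let $G$ have sufficiently large even order $n$, with all components of even order, and take $f\equiv1$. If $(G,f)$ is irreducible, Proposition 12 gives $\chi_{\rm odd}(G)\le t(n-1)$. Otherwise the same bound follows from Lemma 10, Theorem 2 and (9). This proves Theorem 1. ∎

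## References

1. J. Ai, Q. Guo, G. Gutin, Y. Hao and A. Yeo, *Large induced subgraphs with prescribed degree parity*, arXiv:2509.01428.
2. R. Belmonte, A. Harutyunyan, N. Köhler and N. Melissinos, *Odd chromatic number of graph classes*, arXiv:2303.03225.
3. R. Belmonte and I. Sau, *On the complexity of finding large odd induced subgraphs and odd colorings*, arXiv:2002.06078.
4. G. Bodwin and S. Patel, *A trivial yet optimal solution to vertex fault tolerant spanners*, arXiv:1812.05778.
5. A. Ferber and M. Krivelevich, *Every graph contains a linearly sized induced subgraph with all degrees odd*, Adv. Math. 406 (2022), 108534.
6. G. Gutin, Y. Hao and Y. Zhou, *Weighted counting formula and $2n/21$ lower bound for induced subgraphs with prescribed degree parities*, arXiv:2607.16424.
7. G. Gutin and A. Yeo, *Perfect forests in graphs and their extensions*, arXiv preprint, 2021.
8. L. Lovász, *Combinatorial Problems and Exercises*, 2nd ed., North-Holland, 1993.
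9. A. D. Scott, *Large induced subgraphs with all degrees odd*, Combin. Probab. Comput. 1 (1992), 335–349.
10. A. D. Scott, *On induced subgraphs with all degrees odd*, Graphs Combin. 17 (2001), 539–553.
11. Q. Zeng, *Large odd induced subgraphs via odd cuts*, arXiv:2607.23266.
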